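\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{\large A short construction of spaces with prescribed $p$-Poincar\'e and cutoff Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p>1$, and let $\Phi,\Psi$ be doubling functions such that
$$\frac1C\left(\frac Rr\right)^p\le\frac{\Psi(R)}{\Psi(r)}\le C\left(\frac Rr\right)^{p-1}\frac{\Phi(R)}{\Phi(r)}\quad\text{whenever }r\le R.$$
Yang proved that there is an unbounded geodesic space with volume growth $\Phi$ carrying a $p$-energy that satisfies the Poincar\'e and cutoff Sobolev inequalities with scaling function $\Psi$. We give a short, self-contained proof. The space is a quotient of a space of words. A single telescoping estimate, applied to three kinds of measures, gives the two inequalities and the closability of the energy.
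\end{abstract}

\section{Introduction}

Heat kernel bounds for a diffusion can be read off from functional inequalities. On a complete Riemannian manifold, two-sided Gaussian bounds amount to volume doubling together with the Poincar\'e inequality \cite{Gri92,Sal92}. On a fractal, a diffusion needs some time $\Psi(r)$, rather than $r^2$, to travel a distance $r$. The resulting sub-Gaussian bounds are characterized by volume doubling, a Poincar\'e inequality and a cutoff Sobolev inequality \cite{BBK06,GHL15}. Both inequalities make sense for $p$-energies, the analogues of $\int|\nabla f|^p$, and so one may pose an inverse problem for every $p>1$.

\medskip
\noindent\textbf{Question.} Which pairs of doubling functions $\Phi,\Psi$ occur as the volume growth and the scaling function of a $p$-energy satisfying these two inequalities on an unbounded geodesic space?
\medskip

The spaces of Laakso \cite{Laa00} realize $\Phi(r)=r^{d_h}$, $\Psi(r)=r^p$ for all $d_h>1$. For $p=2$, Barlow \cite{Bar04} settled the case of power functions on graphs, and Murugan \cite{Mur24} settled the general case. For all $p>1$, Yang \cite{Yan25} showed that the answer is the existence of $C>0$ with
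\begin{equation}\label{eq_adm}
\frac1C\left(\frac Rr\right)^p\le\frac{\Psi(R)}{\Psi(r)}\le C\left(\frac Rr\right)^{p-1}\frac{\Phi(R)}{\Phi(r)}\quad\text{for all }0<r\le R.
\end{equation}
Necessity is \cite[Proposition 2.1]{Yan25}. Sufficiency is the main theorem of that paper, \cite[Theorem 2.3]{Yan25}, and is the result we reprove here.

Yang's proof develops analysis on Murugan's $\mathbb R$-trees, glues copies of a tree, classifies geodesics in the quotient, and obtains the Poincar\'e inequality from a pencil of random geodesics. It also needs nonlinear potential theory to treat quasi-continuous modifications. A later theorem of Eriksson-Bique \cite{Eri26} reduces the cutoff Sobolev inequality to a capacity bound, but the space, the energy and the Poincar\'e inequality must still be supplied. Our proof uses none of these ingredients. It has three steps.

First, we describe the space by one sequence of finite alphabets. A cell looks like a book whose pages are cells of half the size, bound together along a common face. Any two pages touch, so a chain of cells can be refined without changing its length. This makes the chain metric geodesic, and no geodesic has to be found.

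Second, the average of a function over the binding is the same on every page. Telescoping these averages gives a trace inequality, Proposition \ref{prop_trace}, for every measure that is sufficiently spread out in a cell.

Third, we specialize the measure. The reference measure gives the Poincar\'e inequality. A measure dominating the energy measure of a cutoff function gives the cutoff Sobolev inequality. The uniform measures on faces give closability.

We claim no novelty for the spaces themselves: if each letter is split into a branching digit and a gluing digit, our gluing rule becomes, up to conventions, Murugan's rule \cite{Mur24}. Averaging over gluing sets goes back to Cheeger and Kleiner \cite{CK15}, and was used for self-similar $p$-energies by Anttila, Eriksson-Bique and Shimizu \cite{AES25}. Anttila \cite{Ant25} treated the cutoff Sobolev inequality as a two-measure Poincar\'e inequality, which he derived from the usual one and a growth condition by the telescoping method of \cite{HK00}. What we add is the one-step treatment of these spaces, in which the Poincar\'e inequality is itself a case of the trace inequality. No result of these papers is used in the proofs.

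We fix $p>1$. We write $u\lesssim v$ if $u\le Cv$ with $C$ depending only on $p,\Phi,\Psi$, and $u\asymp v$ if $u\lesssim v\lesssim u$. The integral of $f$ against a measure $\nu$ is also written $\nu(f)$.

\section{Statement of main results}

Our definitions are those of \cite{Yan25}. A \emph{doubling function} is a homeomorphism $\Phi$ of $[0,+\infty)$ for which $\Phi(2r)/\Phi(r)$ is bounded. A \emph{metric measure space} $(X,d,m)$ is a locally compact separable metric space with a Radon measure of full support. For an open ball $B=B(x,r)$, put $AB=B(x,Ar)$, and let $f_B$ be the $m$-average of $f$ on $B$. The support of a function $f$ means the support of $|f|\dd m$.

A \emph{$p$-energy} is a functional $\E:\F\to[0,+\infty)$ on a dense subspace $\F$ of $L^p(X;m)$ with the following properties, where $\E_1(f)=\E(f)+\|f\|_{L^p(X;m)}^p$.
\begin{enumerate}[label=(E\arabic*),nosep]
\item $\E^{1/p}$ is a seminorm.
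\item $\F$ is complete for the norm $\E_1^{1/p}$.
\item If $f\in\F$ and $\varphi$ is $1$-Lipschitz with $\varphi(0)=0$, then $\varphi(f)\in\F$ and $\E(\varphi(f))\le\E(f)$.
\item $\F\cap C_c(X)$ is dense in $\F$, and uniformly dense in $C_c(X)$.
\item If $f,g\in\F$ have compact support and $g$ is constant on a neighborhood of $\operatorname{supp}f$, then $\E(f+g)=\E(f)+\E(g)$.
\item If $p\ge2$, then $\E(f+g)+\E(f-g)\le2\big(\E(f)^{\frac1{p-1}}+\E(g)^{\frac1{p-1}}\big)^{p-1}$ for all $f,g\in\F$. If $p\le2$, the reverse inequality holds.
\end{enumerate}
A \emph{$p$-energy measure} assigns to each $f\in\F$ a Radon measure $\Gamma(f)$ such that, for all Borel sets $U\subseteq X$:
\begin{enumerate}[label=(M\arabic*),nosep]
\item $\Gamma(f)(X)=\E(f)$.
\item The functional $f\mapsto\Gamma(f)(U)$ satisfies (E1) and (E6).
\item If $f,g\in\F\cap C_c(X)$ and $f-g$ is constant on $U$, then $\Gamma(f)(U)=\Gamma(g)(U)$.
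\item If $f\in\F\cap C_c(X)$ and $\varphi$ is piecewise $C^1$, normalized by $\varphi(0)=0$, then $\mathrm d\Gamma(\varphi(f))=|\varphi'(f)|^p\dd\Gamma(f)$.
\end{enumerate}

For an open set $O$, let $\operatorname{cap}_1(O)=\inf\{\E_1(u):u\in\F,\ u\ge1\ m\text{-a.e. on }O\}$. A function is \emph{quasi-continuous} if there are open sets of arbitrarily small capacity on whose complements it is defined and continuous. A \emph{cutoff function} for $B\subseteq AB$ is a $\phi\in\F$ with $0\le\phi\le1$ that equals $1$ on a neighborhood of $\overline B$ and has support in $AB$.

The three conditions of interest require constants $C>0$, $A>1$ such that the following hold for every ball $B=B(x,r)$ and every $f\in\F$:
\begin{gather}
C^{-1}\Phi(r)\le m(B)\le C\Phi(r),\tag*{V($\Phi$)}\label{V}\\
\int_B|f-f_B|^p\dd m\le C\Psi(r)\,\Gamma(f)(AB),\tag*{PI($\Psi$)}\label{PI}\\
\int_{AB}|\widetilde f|^p\dd\Gamma(\phi)\le C\,\Gamma(f)(AB)+\frac{C}{\Psi(r)}\int_{AB}|f|^p\dd m.\tag*{CS($\Psi$)}\label{CS}
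\end{gather}
In \ref{CS}, $\phi$ is a cutoff function for $B\subseteq AB$ that does not depend on $f$, and $\widetilde f$ is a quasi-continuous modification of $f$. We will also prove that $\widetilde f$ exists and is unique $\Gamma(\phi)$-a.e.

\begin{theorem}[{\cite[Theorem 2.3]{Yan25}}]\label{thm_main}
If the doubling functions $\Phi,\Psi$ satisfy \eqref{eq_adm}, then some unbounded geodesic metric measure space carries a $p$-energy with a $p$-energy measure for which \ref{V}, \ref{PI} and \ref{CS} hold. In particular, this is so for $\Phi(r)=r^{d_h}$ and $\Psi(r)=r^{\beta_p}$ whenever $p\le\beta_p\le d_h+(p-1)$.
\end{theorem}

Section \ref{sec_space} constructs the space. Section \ref{sec_energy} contains the trace inequality and the construction of the energy. The theorem is deduced in Section \ref{sec_proof}, using a lemma on quasi-continuous modifications proved in Section \ref{sec_quasi}.

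\section{Construction of the space}\label{sec_space}

In this section, we assume \eqref{eq_adm} and construct a geodesic space satisfying \ref{V}. We begin by discretizing $\Phi$ and $\Psi$.

\begin{lemma}\label{lem_scales}
There are positive numbers $V_n,G_n$, $n\in\mathbb Z$, and a constant $N$ such that $a_n=V_n/V_{n-1}$ and $g_n=G_n/G_{n-1}$ are integers with $2\le2g_n\le a_n\le N$, and
$$V_n\asymp\Phi(2^n),\qquad\rho_n:=\frac{2^{(p-1)n}}{G_n}\asymp\frac{\Psi(2^n)}{\Phi(2^n)}.$$
\end{lemma}

\begin{proof}
Let $Q(r)$ be either $r^{p-1}\Phi(r)/\Psi(r)$ or $\Psi(r)/r^p$. We have $Q(r)\lesssim Q(R)$ for $r\le R$ by \eqref{eq_adm}, and $Q(2r)\lesssim Q(r)$ by doubling. Round $\sup_{0<r\le2^n}Q(r)$ down to an integer power of $2$. The result is comparable to $Q(2^n)$, and its successive ratios are bounded positive integers. Call it $G_n$ for the first choice of $Q$ and $H_n$ for the second, and put $V_n=2^nG_nH_n$.
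\end{proof}

Let $\Omega$ be the set of \emph{words} $x=(x_k)_{k\in\mathbb Z}$ with $x_k\in\{0,\ldots,a_k-1\}$ and $x_k=0$ for all large $k$. The \emph{sign} $s_k=s_k(x)$ of the letter $x_k$ is $1$ for the first $g_k$ letters, $-1$ for the next $g_k$ letters, and $0$ for the rest. An \emph{$n$-cell} is a subset of $\Omega$ obtained by prescribing all letters at positions $k>n$. It is the disjoint union of $a_n$ $(n-1)$-cells, its \emph{children}. We take the cells as a base for the topology of $\Omega$, so each cell is a compact open copy of a product of finite sets. Let $\mu$ be the Borel measure that gives mass $V_n$ to every $n$-cell.

Define $h_n:\Omega\to[-1,1]$ by
\begin{equation}\label{eq_h}
h_n=\sum_{k\le n}2^{k-n-1}s_ks_{k+1}\cdots s_n,\qquad\text{so that}\qquad h_n=\frac{s_n}{2}(1+h_{n-1}).
\end{equation}
It maps each $n$-cell $K$ onto $[-1,1]$. The \emph{faces} of $K$ are
$$K^\pm=\{x\in K:h_n(x)=\pm1\}=\{x\in K:s_n(x)=\pm1\text{ and }s_k(x)=1\text{ for all }k<n\}.$$
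Call a position $\ell$ \emph{free} for $x$ if $h_{\ell-1}(x)=-1$. This depends only on the signs below $\ell$, and a word has at most one free position. Write $x\sim y$ if $x=y$, or if $x$ and $y$ differ only at a position that is free for them. This equivalence relation has two basic properties.
\begin{enumerate}[label=(G\arabic*)]
\item If $L,L'$ are children of the same $n$-cell, then changing the $n$-th letter gives a bijection from $L^-$ to $(L')^-$ that sends each word to an equivalent one.
\item If $x\sim y$, then $h_n(x)=h_n(y)$ for all $n$. If moreover $x,y$ lie in different $n$-cells, then $|h_n(x)|=1$.
\end{enumerate}
Property (G1) is the definition. For (G2), suppose that $x,y$ differ at the free position $\ell$. Then $h_n(x)=h_n(y)$ for $n<\ell$, both words have $h_\ell=0$, and \eqref{eq_h} gives equality for $n>\ell$. If they lie in different $n$-cells, then $n<\ell$, and $h_n(x)$ is $-1$ for $n=\ell-1$ and $1$ for $n<\ell-1$.

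Two cells \emph{touch} if they contain equivalent words. A \emph{chain} from $x$ to $y$ is a finite sequence of cells, each touching the next, of which the first contains $x$ and the last contains $y$. Its \emph{length} is the sum over its terms, an $n$-cell counting $2^n$. The infimum $d(x,y)$ of these lengths is a pseudometric. It is finite because any two words lie in a common cell. Let $(X,d)$ be the associated metric space and $\pi:\Omega\to X$ the projection. An $n$-cell has diameter at most $2^n$, so $\pi$ is continuous. Put $m=\pi_*\mu$. We identify a function $f$ on $X$ with $f\circ\pi$.

A chain enters each of its cells through one word and leaves through another. Replace the cell by the two children containing these words, listing a child twice if they coincide. By (G1), the result is a chain of the same length. Hence
\begin{equation}\label{eq_refine}
\text{$d$ can be computed using only chains of arbitrarily small cells.}
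\end{equation}

Let $\C_n$ be the algebra of functions $f$ on $\Omega$ that are constant on equivalence classes, vanish outside finitely many $n$-cells, and on each $n$-cell $K$ have the form
$$f=F_K(h_n),\qquad F_K\in C^1([-1,1]).$$
For a child $L$ of $K$, let $s_L$ be the sign of its $n$-th letter. By \eqref{eq_h}, we have $f=F_L(h_{n-1})$ on $L$, where
\begin{equation}\label{eq_child}
F_L(t)=F_K\big(s_L(1+t)/2\big).
\end{equation}
Thus $\C_n\subseteq\C_{n-1}$, and $\C=\bigcup_n\C_n$ is an algebra. If $|F_K'|\le M$ for all $n$-cells $K$, then \eqref{eq_child} shows that $f$ oscillates by at most $2^{k+1-n}M$ on each $k$-cell with $k\le n$. By \eqref{eq_refine},
\begin{equation}\label{eq_lip}
|f(x)-f(y)|\le2^{1-n}M\,d(x,y).
\end{equation}
In particular, $\C\subseteq C_c(X)$.

The next lemma is all that we need to know about balls.

\begin{lemma}\label{lem_star}
Let $B$ be a ball of radius $r$, and let $2^{n-3}<r\le2^{n-2}$. There are a sign $\epsilon\in\{\pm1\}$, a union $S$ of at most $N$ $n$-cells, and a function $\phi\in\C_n$ with the following properties.
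\begin{enumerate}[label=(\alph*),nosep]
\item $\pi^{-1}(B)\subseteq S\subseteq\pi^{-1}(16B)$.
\item Any two $n$-cells of $S$ differ only at a position that is free for all words in their $\epsilon$-faces.
\item We have $0\le\phi\le1$, $\phi=1$ on a neighborhood of $\overline B$, and $\phi=0$ outside $S$. The functions $F_K$ representing $\phi$ on $n$-cells satisfy $|F_K'|\lesssim1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi(x)$ be the center of $B$ and $K$ the $n$-cell containing $x$. Choose $\epsilon$ with $\epsilon h_n(x)\ge0$. All words of $K^\epsilon$ have the same sequence of signs. If they have no free position, put $S=K$. Otherwise they have a common free position $\ell>n$, and we let $S$ be the union of the $a_\ell$ cells obtained from $K$ by varying the $\ell$-th letter. In both cases (b) holds, and $S\cap\{h_n=\epsilon\}$ is a union of equivalence classes. Every cell of $S$ touches $K$, so $d(x,\cdot)\le2^{n+1}<16r$ on $S$.

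Consider the function
$$\theta=\tfrac12(1+\epsilon h_n)\mathbf 1_S,$$
and let $y\sim z$. If both words or neither lie in $S$, then $\theta(y)=\theta(z)$ by (G2). If $y\in S$ and $z\notin S$, then $h_n(y)\ne\epsilon$, while $|h_n(y)|=1$ by (G2), so $\theta(y)=0=\theta(z)$. Hence $\theta\in\C_n$, and $\theta$ is $2^{-n}$-Lipschitz by \eqref{eq_lip}. Since $\theta(x)\ge\frac12$, we get $\theta\ge\frac14$ on $\overline B$, which completes the proof of (a). For (c), take $\phi=\chi(\theta)$, where $\chi:\mathbb R\to[0,1]$ is a fixed $C^1$ function with $\chi(0)=0$ and $\chi=1$ on $[\frac18,+\infty)$.
\end{proof}

\begin{proposition}\label{prop_space}
$(X,d,m)$ is an unbounded geodesic metric measure space satisfying \ref{V}. The algebra $\C$ is uniformly dense in $C_c(X)$ and dense in $L^p(X;m)$.
\end{proposition}

\begin{proof}
We keep the notation of Lemma \ref{lem_star}. The ball $B$ lies in the compact set $\pi(S)$, so $X$ is proper, and hence complete, locally compact and separable. The set $\pi^{-1}(B)$ contains an $(n-3)$-cell, so $V_{n-3}\le m(B)\le NV_n$. This gives \ref{V}, and shows that $m$ is a Radon measure of full support. Balls have finite measure and $m(X)=+\infty$, so $X$ is unbounded.

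Let $x,y\in X$ and $\delta>0$. By \eqref{eq_refine}, we may cut an almost minimal chain of small cells near its middle. This gives a point within $\frac12d(x,y)+\delta$ of both $x$ and $y$. By properness, $x$ and $y$ have an exact midpoint. A complete metric space in which any two points have a midpoint is geodesic \cite[Theorem 2.4.16]{BBI01}.

The functions $\phi$ separate points and have no common zero. By the Stone--Weierstrass theorem, each $u\in C_c(X)$ is a uniform limit of functions $u_j\in\C$. If $\phi\in\C$ equals $1$ on $\operatorname{supp}u$, then $\phi u_j\to u$ in $L^p(X;m)$ as well.
\end{proof}

\section{Construction of the \texorpdfstring{$p$}{p}-energy}\label{sec_energy}

In this section, we define a gradient on $\C$, prove the trace inequality, and use it to close the gradient.

On an $n$-cell $K$ we consider probability measures $\mu_K$, $\lambda_K$ and $\nu_K^\pm$. Under each of them, the letters $x_k$, $k\le n$, are independent and uniformly distributed on a set of allowed letters:
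\begin{itemize}[nosep]
\item $\mu_K$ allows all letters, so that $\mu|_K=V_n\mu_K$;
\item $\lambda_K$ allows the letters of non-zero sign;
\item $\nu_K^\pm$ allows the letters of sign $\pm1$ at $k=n$ and of sign $1$ at $k<n$, so that it is the uniform measure on $K^\pm$.
\end{itemize}
At least $g_k$ letters are allowed at position $k$. Hence each of these measures $\nu$ satisfies
\begin{equation}\label{eq_spread}
\nu(L)\le G_k/G_n\quad\text{for every $k\le n$ and every $k$-cell }L\subseteq K.
\end{equation}
Summing over the children $L$ of $K$, we also have
\begin{equation}\label{eq_split}
\lambda_K=\frac1{2g_n}\sum_{s_L\ne0}\lambda_L,\qquad\nu_K^\pm=\frac1{g_n}\sum_{s_L=\pm1}\nu_L^+.
\end{equation}
The sets $R_n=\{x:s_k(x)\ne0\text{ for all }k\le n\}$ increase as $n\to-\infty$. By the first identity in \eqref{eq_split}, the prescriptions
$$\lambda|_{K\cap R_n}=2^nG_n\lambda_K\quad\text{for all $n$ and all $n$-cells }K$$
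are consistent. They define a $\sigma$-finite measure $\lambda$ on $\Omega$ carried by $\bigcup_nR_n$. A set is $\lambda$-null exactly when it is null for every $\lambda_K$.

Let $\sigma_K\in\{\pm1\}$ be the product of the non-zero signs at the positions $k>n$ of the $n$-cell $K$; only finitely many factors differ from $1$. For $f\in\C_n$, define
$$\nabla f=2^{-n}\sigma_KF_K'(h_n)\mathbf 1_{R_n}\quad\text{on each $n$-cell }K.$$
This does not depend on $n$. Indeed, on a child $L$ with $s_L\ne0$ we have $\sigma_L=s_L\sigma_K$ and $L\cap R_{n-1}=L\cap R_n$, and \eqref{eq_child} applies. On a child with $s_L=0$, both definitions give $0$. Thus $\nabla:\C\to L^p(\Omega;\lambda)$ is linear. For $\varphi\in C^1(\mathbb R)$ with $\varphi(0)=0$, we have $\varphi(f)\in\C$ and $\nabla\varphi(f)=\varphi'(f)\nabla f$. We write
$$\E_K(f)=\int_K|\nabla f|^p\dd\lambda.$$

\begin{lemma}\label{lem_ftc}
For every $f\in\C$ and every $n$-cell $K$,
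\begin{equation}\label{eq_ftc}
\nu_K^+(f)-\nu_K^-(f)=2^{n+1}\sigma_K\lambda_K(\nabla f).
\end{equation}
Consequently, $|\nu_K^+(f)-\nu_K^-(f)|^p\le2^p\rho_n\E_K(f)$.
\end{lemma}

\begin{proof}
We fix $f$ and argue by induction on $n$. For $n$ sufficiently negative, $f\in\C_n$. Under $\lambda_K$ the products $s_k\cdots s_n$, $k\le n$, are independent fair signs, so $h_n$ is uniformly distributed on $[-1,1]$. Then \eqref{eq_ftc} reads $F_K(1)-F_K(-1)=\int_{-1}^1F_K'$.

Suppose that \eqref{eq_ftc} holds for the children $L$ of $K$. By (G1), $\nu_L^-(f)$ is the same for all of them. Since $\sum_Ls_L=0$, \eqref{eq_split} gives
$$\nu_K^+(f)-\nu_K^-(f)=\frac1{g_n}\sum_Ls_L\big(\nu_L^+(f)-\nu_L^-(f)\big)=\frac{2^n\sigma_K}{g_n}\sum_{s_L\ne0}\lambda_L(\nabla f)=2^{n+1}\sigma_K\lambda_K(\nabla f).$$
The last assertion follows from Jensen's inequality and $2^nG_n\lambda_K\le\lambda$.
\end{proof}

Let $M_kf$ be the function on $\Omega$ that equals $\mu_L(f)$ on each $k$-cell $L$. The following trace inequality is the main estimate of the paper.

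\begin{proposition}\label{prop_trace}
Let $\nu$ be a probability measure on an $n$-cell $K$ satisfying \eqref{eq_spread}. For all $f\in\C$ and $k\le n$,
\begin{equation}\label{eq_trace}
\int_K|f-M_kf|^p\dd\nu\lesssim2^{(p-1)(k-n)}\rho_n\E_K(f).
\end{equation}
\end{proposition}

\begin{proof}
Denote the right side by $\delta_k^p$. By \eqref{eq_spread}, for any function $u$,
\begin{equation}\label{eq_sum}
|u|^p\lesssim\rho_k\E_L(f)\text{ on each $k$-cell }L\subseteq K\quad\Longrightarrow\quad\int_K|u|^p\dd\nu\lesssim\frac{G_k}{G_n}\rho_k\E_K(f)=\delta_k^p.
\end{equation}
Let $P_kf$ equal $\nu_L^-(f)$ on each $k$-cell $L$. By (G1), $P_{k-1}f$ is constant on $L$, and equals $\nu_{L'}^-(f)$ for \emph{every} child $L'$ of $L$. By \eqref{eq_split}, the value of $P_kf$ on $L$ is a mean of the numbers $\nu_{L'}^+(f)$ over some of these children. So Lemma \ref{lem_ftc} gives
$$|P_kf-P_{k-1}f|^p\le2^p\rho_{k-1}\E_L(f)\lesssim\rho_k\E_L(f)\quad\text{on }L.$$
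Since $f$ is Lipschitz, $P_jf\to f$ uniformly as $j\to-\infty$. Using \eqref{eq_sum} and $p>1$, we obtain
$$\|f-P_kf\|_{L^p(\nu)}\le\sum_{j\le k}\|P_jf-P_{j-1}f\|_{L^p(\nu)}\lesssim\sum_{j\le k}\delta_j\lesssim\delta_k.$$
This estimate applies in particular with $(L,\mu_L)$ in place of $(K,\nu)$. It gives $|M_kf-P_kf|^p\lesssim\rho_k\E_L(f)$ on each $k$-cell $L$. By \eqref{eq_sum} again, $\|M_kf-P_kf\|_{L^p(\nu)}\lesssim\delta_k$, and \eqref{eq_trace} follows.
\end{proof}

\begin{lemma}\label{lem_closable}
If $f_j\in\C$, $f_j\to0$ in $L^p(X;m)$ and $\nabla f_j\to w$ in $L^p(\Omega;\lambda)$, then $w=0$.
\end{lemma}

\begin{proof}
Fix an $n$-cell $K$. For each $k\le n$, we have $M_kf_j\to0$ uniformly as $j\to+\infty$. Hence \eqref{eq_trace} with $\nu=\nu_K^\pm$ gives
$$\limsup_{j\to+\infty}|\nu_K^\pm(f_j)|^p\lesssim2^{(p-1)(k-n)}\rho_n\|w\|_{L^p(\Omega;\lambda)}^p.$$
Letting $k\to-\infty$ shows that $\nu_K^\pm(f_j)\to0$. By \eqref{eq_ftc}, $\lambda_K(w)=0$, and this holds for every cell. The restriction of $\lambda_K$ to a subcell $L$ is a multiple of $\lambda_L$, so $w$ has $\lambda_K$-integral zero on every subcell of $K$. The subcells are pairwise nested or disjoint and generate the Borel sets of $K$. Therefore $w=0$ $\lambda_K$-a.e.
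\end{proof}

Thus $\nabla$ is closable as an operator from $L^p(X;m)$ to $L^p(\Omega;\lambda)$. We keep the symbol $\nabla$ for its closure, let $\F$ be the domain of the closure, and set
$$\E(f)=\int_\Omega|\nabla f|^p\dd\lambda,\qquad\Gamma(f)(U)=\int_{\pi^{-1}(U)}|\nabla f|^p\dd\lambda.$$

The measure $\lambda$ may be singular with respect to $\mu$, so we need good representatives. For $f\in\F$, choose $f_j\in\C$ with $\E_1(f-f_j)^{1/p}\le4^{-j}$. Define $f^*$ on $X$ as $\lim_jf_j$ where this limit exists in $\mathbb R$, and as $0$ elsewhere. Then $f^*=f$ $m$-a.e.

\begin{lemma}\label{lem_rep}
Let $f\in\F$. Then $f_j\to f^*$ $\lambda$-a.e., and for every $n$-cell $K$,
\begin{equation}\label{eq_star}
\int_K|f^*|^p\dd\lambda_K\lesssim\rho_n\E_K(f)+\frac1{V_n}\int_K|f|^p\dd\mu.
\end{equation}
If $f$ is continuous, then $f^*=f$ $\lambda$-a.e. If $f\ge c$ (resp. $f=c$) $m$-a.e. on an open set $O$, then $f^*\ge c$ (resp. $f^*=c$) $\lambda$-a.e. on $\pi^{-1}(O)$.
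\end{lemma}

\begin{proof}
For functions in $\C$, inequality \eqref{eq_star} without the star follows from \eqref{eq_trace} with $\nu=\lambda_K$ and $k=n$. Applying it to the differences $f_{j+1}-f_j$, we see that $f_j\to f^*$ $\lambda_K$-a.e. and in $L^p(\lambda_K)$. Passing to the limit gives \eqref{eq_star}, and also
$$\int_K|f^*-M_kf|^p\dd\lambda_K\lesssim2^{(p-1)(k-n)}\rho_n\E_K(f)\quad\text{for all }k\le n.$$
The right side is summable in $k$, so $M_kf\to f^*$ $\lambda$-a.e. as $k\to-\infty$. The last two assertions follow, since the cells containing a given word shrink to that word.
\end{proof}

The remaining axioms come from one chain rule. Its proof is the usual monotone class argument from the theory of Dirichlet forms; compare \cite{BH91}.

\begin{lemma}\label{lem_chain}
Let $f\in\F$, let $\psi$ be a bounded Borel function on $\mathbb R$, and put $\varphi(t)=\int_0^t\psi$. Then $\varphi(f)\in\F$ and $\nabla\varphi(f)=\psi(f^*)\nabla f$. In particular, for each $c\in\mathbb R$,
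\begin{equation}\label{eq_level}
\nabla f=0\quad\lambda\text{-a.e. on }\{f^*=c\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi$ be continuous. Then $\varphi(f_j)\in\C$ converges to $\varphi(f)$ in $L^p(X;m)$. Since $f_j\to f^*$ $\lambda$-a.e., the gradients $\psi(f_j)\nabla f_j$ converge to $\psi(f^*)\nabla f$ in $L^p(\Omega;\lambda)$. This proves the claim for continuous $\psi$. By dominated convergence and the closedness of $\nabla$, the class of $\psi$ for which the claim holds is stable under bounded pointwise limits of sequences. It therefore contains all bounded Borel functions. The choice $\psi=\mathbf 1_{\{c\}}$, for which $\varphi=0$, gives \eqref{eq_level}.
\end{proof}

\begin{proposition}\label{prop_energy}
$(\E,\F)$ is a $p$-energy on $(X,d,m)$, and $\Gamma$ is a $p$-energy measure for it.
\end{proposition}

\begin{proof}
Properties (E1), (E2), (E4), (M1) and the density of $\F$ follow from the construction and Proposition \ref{prop_space}. The measures $\Gamma(f)$ are finite Borel measures on a proper space, and hence Radon. The inequality in (E6), with $\E$ replaced by the $p$-th power of an $L^p$-norm, is Clarkson's inequality \cite[Theorem 2]{Cla36}. Since $\nabla$ is linear, this gives (E6) and (M2).

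Lemma \ref{lem_chain} gives (E3). It also gives (M4), because there $f^*=f$ $\lambda$-a.e., and $f$ is bounded, so that we may take $\varphi'$ bounded. Property (M3) is \eqref{eq_level} applied to the continuous function $f-g$.

For (E5), let $g$ be constant on an open set $O\supseteq\operatorname{supp}f$. By Lemma \ref{lem_rep} and \eqref{eq_level}, $\nabla g=0$ $\lambda$-a.e. on $\pi^{-1}(O)$, and $\nabla f=0$ $\lambda$-a.e. on $\pi^{-1}(X\setminus\operatorname{supp}f)$. These two sets cover $\Omega$, so $|\nabla(f+g)|^p=|\nabla f|^p+|\nabla g|^p$ $\lambda$-a.e.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

\begin{proof}
In view of Propositions \ref{prop_space} and \ref{prop_energy}, it remains to prove \ref{PI} and \ref{CS}, which we do with $A=16$. Let $B$ be a ball of radius $r$, and take $n,\epsilon,S,\phi$ from Lemma \ref{lem_star}. Below, $K$ ranges over the $n$-cells of $S$. By Lemma \ref{lem_scales}, $\rho_nV_n\asymp\Psi(r)$.

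By density, it suffices to prove \ref{PI} for $f\in\C$. By Lemma \ref{lem_star}(b), the number $c=\nu_K^\epsilon(f)$ does not depend on $K$. Applying \eqref{eq_trace} with $k=n$ to $\nu=\mu_K$ and to $\nu=\nu_K^\epsilon$, we get
$$\int_K|f-\mu_K(f)|^p\dd\mu_K+|c-\mu_K(f)|^p\lesssim\rho_n\E_K(f).$$
Therefore, by Lemma \ref{lem_star}(a),
$$\int_B|f-f_B|^p\dd m\le2^p\int_S|f-c|^p\dd\mu\lesssim\rho_nV_n\sum_K\E_K(f)\lesssim\Psi(r)\,\Gamma(f)(16B).$$

The function $\phi$ is supported in the compact set $\pi(S)\subseteq16B$, so it is a cutoff function for $B\subseteq16B$. By Lemma \ref{lem_star}(c), $|\nabla\phi|\lesssim2^{-n}\mathbf 1_{S\cap R_n}$, and thus
$$|\nabla\phi|^p\lambda\lesssim2^{-pn}\,2^nG_n\sum_K\lambda_K=\frac1{\rho_n}\sum_K\lambda_K.$$
Let $f\in\F$. By Lemma \ref{lem_quasi} below, $f$ has a quasi-continuous modification $\widetilde f$, and any such modification equals $f^*$ $\Gamma(\phi)$-a.e. Hence \eqref{eq_star} yields
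\begin{align*}
\int_{16B}|\widetilde f|^p\dd\Gamma(\phi)&\lesssim\frac1{\rho_n}\sum_K\int_K|f^*|^p\dd\lambda_K\lesssim\sum_K\E_K(f)+\frac1{\rho_nV_n}\int_S|f|^p\dd\mu\\
&\lesssim\Gamma(f)(16B)+\frac1{\Psi(r)}\int_{16B}|f|^p\dd m.
\end{align*}
This is \ref{CS}. Finally, $\Phi(r)=r^{d_h}$ and $\Psi(r)=r^{\beta_p}$ satisfy \eqref{eq_adm} when $p\le\beta_p\le d_h+(p-1)$.
\end{proof}

\section{Quasi-continuous modifications}\label{sec_quasi}

Only the following fact from potential theory was used above. The existence argument is classical, see \cite[Theorem 2.1.3]{FOT11}, and the uniqueness argument follows Kilpel\"ainen \cite{Kil98}.

\begin{lemma}\label{lem_quasi}
For $f\in\F$, the function $f^*$ is quasi-continuous. Every quasi-continuous modification $\widetilde f$ of $f$ equals $f^*$ $\lambda$-a.e., and hence $\Gamma(g)$-a.e. for all $g\in\F$.
\end{lemma}

\begin{proof}
By (E3), the series $w=\sum_{j\ge1}2^j|f_{j+1}-f_j|$ converges in $\F$. Its pointwise sum is lower semicontinuous, so for $t>0$ the set $\{w>t\}$ is open, with capacity at most $t^{-p}\E_1(w)$. Outside this set, $f_j\to f^*$ uniformly. Hence $f^*$ is quasi-continuous.

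Let $\delta>0$. Choose open sets $O_1,O_2$ such that $\widetilde f$ is continuous on $X\setminus O_1$ and $f^*$ is continuous on $X\setminus O_2$, together with $u_1,u_2\in\F$ such that $u_i\ge1$ $m$-a.e. on $O_i$ and $\E_1(u_i)<\delta$. The set
$$O=O_1\cup O_2\cup\{\widetilde f\ne f^*\}$$
is open, and it differs from $O_1\cup O_2$ by an $m$-null set. So $u=|u_1|+|u_2|$ satisfies $u\ge1$ $m$-a.e. on $O$, and $\E_1(u)\le2^p\delta$. By Lemma \ref{lem_rep}, for every $n$-cell $K$,
$$\lambda_K\big(\pi^{-1}(O)\big)\le\int_K|u^*|^p\dd\lambda_K\lesssim\big(\rho_n+V_n^{-1}\big)\delta.$$
Since $\delta$ is arbitrary, $\widetilde f=f^*$ $\lambda_K$-a.e. for every cell $K$.
\end{proof}

\end{document}
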